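\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\def\CC{\mathbf{C}}
\def\cM{\mathcal{M}}
\def\cE{\mathcal{E}}
\def\cT{\mathcal{T}}

\begin{document}
\title{Weintraub's conjecture in odd degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Weintraub's conjecture to the plethysms $S^d(S^kV)$ with $k$ odd.
Every even partition of $dk$ with at most $n\le d/2$ parts appears as soon as
$k\ge 10^5\log_2(2n)$, and this is optimal up to the constant. For fixed $n$,
there are only finitely many exceptions with $k\ge2$ and $d>n$.
\end{abstract}
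\maketitle

\section{Introduction}

Deciding which Schur modules occur in a composition of two symmetric powers is
an old problem of invariant theory, and few answers hold uniformly in the two
exponents (see \cite[I.8]{mcd} and \cite{fh} for background). We say that a
partition $\lambda$ of $dk$ \emph{appears} in $S^d(S^kV)$ if $S_\lambda V$ has
positive multiplicity there, for a complex vector space $V$ of large enough
dimension. This forces $\lambda$ to have at most $d$ parts. We call $\lambda$
\emph{even} if all its parts are even, and we write $\lambda^*$ for the dual
partition. Logarithms are in base $2$.

Weintraub \cite{we} conjectured that, \emph{when $k$ is even}, every even
partition of $dk$ with at most $d$ parts appears in $S^d(S^kV)$. This was proved
by B\"urgisser, Christandl and Ikenmeyer \cite{bci}, and then by Manivel and
Micha\l ek \cite{mm} with explicit highest weight vectors.

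Our aim is to remove the hypothesis that $k$ is even. It cannot simply be
omitted. For odd $k$, the multiplicity of $S_\lambda V$ in $S^d(S^kV)$ is that of
$S_{\lambda^*}W$ in $\wedge^d(\wedge^kW)$, by \cite[I.8, Ex.~1]{mcd}. We may take
$\dim W=\lambda_1$, so $\lambda$ can appear only if
\begin{equation}\label{obstruction}
d\le\binom{\lambda_1}{k}.
\end{equation}
For instance the rectangle $((2k)^n)$ does not appear in $S^{2n}(S^kV)$ when
$k\le\frac12\log(2n)$. We prove that this obstruction has the right order of
magnitude:
\begin{quote}\itshape
If $d\ge2n$ and $k\ge10^5\log(2n)$, then every even partition of $dk$ with at
most $n$ parts appears in $S^d(S^kV)$, whatever the parity of $k$.
\end{quote}
If we only assume $d>n$, then $k\ge 10^5n$ is enough, and this order is optimal
too. Both statements follow from a criterion for a single partition,
Theorem~\ref{main}. Our second result, Theorem~\ref{finite}, also covers the small
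odd degrees:
\begin{quote}\itshape
For each $n$, the same conclusion holds for all but finitely many pairs $(d,k)$
with $d>n$ and $k\ge2$.
\end{quote}
We have not optimized the constant, and we do not determine the finite set of
exceptions.

The earlier results that we know for odd $k$ concern special shapes, or keep one
exponent fixed. B\"urgisser and Ikenmeyer \cite{bi} showed that $((2k)^n)$ appears
in $S^{2n}(S^kV)$ when $2n\le\binom{2k}{k}$, and they found the obstruction
\eqref{obstruction} in this case. Under a similar bound on $n$, Ikenmeyer and
Kandasamy \cite{ik} obtained constituents by adding to a partition a wide enough
rectangle with $n$ rows. Brion's asymptotic form of Foulkes' conjecture \cite{br},
combined with \cite{bci}, gives the even partitions with at most $k$ parts when
$d$ is large with respect to $k$. For fixed $d$, the multiplicities along a ray
$(s\lambda,sk)$ are studied in \cite{km,ku}.

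We use two ideas from these works. The first is to evaluate a highest weight
vector at a real point where it becomes a sum of squares \cite{bci}. The second is
to use, in odd degree, tableaux whose letters are forced to take equal values in
pairs, as was done for power sums in \cite{bi,ik}. The new point is that the
pairing can be forced by the columns that $\lambda$ already has, whatever their
lengths, if we evaluate on a suitable degenerate flag. Section~2 collects the
tools. In 3.1--3.3 we construct the highest weight vector, and in 3.4 we show that
its symmetrization is non zero. Optimality is discussed in 3.5. Section~4 deals
with a bounded number of parts.

\section{Highest weight vectors and degenerate flags}

\subsection{Products of minors}
Let $L$ be a set of $d$ \emph{letters}, and let $v=(v_\alpha)_{\alpha\in L}$ be a
$d\times d$ matrix with columns $v_\alpha$. For $S\subset L$, let $\Delta_S(v)$ be
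the minor on the columns in $S$ and the first $|S|$ rows, with
$\Delta_\emptyset=1$. Its sign is fixed by choosing an order on $S$.

Suppose that the nonzero sizes of $S_1,\dots,S_R\subset L$ are the column lengths
of $\lambda$, and that each letter lies in exactly $k$ of these sets. Then
$Q=\prod_i\Delta_{S_i}$ has degree $k$ in each $v_\alpha$. For $b$ lower
triangular it satisfies $Q(bv)=b^\lambda Q(v)$, where
$b^\lambda=\prod_i b_{ii}^{\lambda_i}$. So $Q$ is a highest weight vector of weight
$\lambda$ in $(S^kV)^{\otimes d}$, where $V$ is the space of linear forms on
$\CC^d$. Put $v_\sigma=(v_{\sigma(\alpha)})_\alpha$ for each permutation $\sigma$
of $L$. If the \emph{symmetrization}
$$\widetilde Q(v)=\sum_\sigma Q(v_\sigma)$$
is non zero, then $\lambda$ appears in $S^d(S^kV)$.

\begin{lem}\label{complement}
Let $R$ be even. If $\prod_i\Delta_{S_i}$ has non zero symmetrization, then so does
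$\prod_i\Delta_{L\setminus S_i}$.
\end{lem}

\begin{proof}
For invertible $v$, let $v'$ be the inverse transpose of $v$ with its rows in
reverse order. Jacobi's identity gives
$\Delta_{L\setminus S}(v')=\pm\Delta_S(v)/\det v$, with a sign independent of $v$.
Moreover $(v_\sigma)'=(v')_\sigma$ and $\det(v_\sigma)^R=\det(v)^R$. Hence the
second symmetrization takes the value $\pm\widetilde Q(v)/\det(v)^R$ at $v'$.
\end{proof}

\subsection{Chains of set partitions}
\begin{df}[Chain, adapted matrix, admissible set]
A \emph{chain} is a sequence $\pi_1,\dots,\pi_d$ of set partitions of $L$, each
equal to or finer than the preceding one. A matrix is \emph{adapted} to the chain
if, for all $i$, its $i$-th row is constant on each block of $\pi_i$. A set
$S\subset L$ is \emph{admissible} if it meets at least $i$ blocks of $\pi_i$ for
every $i\le|S|$.
\end{df}

\begin{lem}\label{generic}
There is an adapted matrix $v$ with positive real entries such that
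$\Delta_S(v)\neq0$ for every admissible set $S$.
\end{lem}

\begin{proof}
Let $S$ be admissible. For $i\le|S|$, the possible restrictions to $S$ of the
$i$-th row form a space of dimension at least $i$. So the first $|S|$ rows can be
chosen, one after the other, to be independent on $S$. Thus $\Delta_S$ is a non
zero polynomial on the vector space of real adapted matrices. The matrices with
positive entries form a nonempty open subset of this space, on which the product
of these polynomials cannot vanish identically.
\end{proof}

We will obtain admissible sets by rounding fractional ones. This use of flows is
classical, and is familiar from Baranyai's theorem. For a function $x$ on $L$ we
write $x(B)=\sum_{\alpha\in B}x(\alpha)$.

\begin{lem}\label{rounding}
Fix a chain, and let $\mathcal B$ consist of its blocks, the singletons and $L$.
Let $x_j:L\to[0,1]$ be finitely many functions whose sum is integer valued. Then
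there are sets $P_j\subset L$ such that each letter $\alpha$ lies in exactly
$\sum_jx_j(\alpha)$ of them, and
$$\lfloor x_j(B)\rfloor\le|P_j\cap B|\le\lceil x_j(B)\rceil
\qquad\text{for all $j$ and all }B\in\mathcal B.$$
\end{lem}

\begin{proof}
Under inclusion $\mathcal B$ is a tree with root $L$, whose leaves are the
singletons. Take one copy of this tree for each $j$, directed away from the root.
Join a source to all the roots, all the copies of the leaf $\{\alpha\}$ to a new
vertex $\alpha$, and each vertex $\alpha$ to a sink. We get a flow by sending
$x_j(B)$ through the vertex $B$ of the $j$-th tree. By the integrality theorem for
flows with integral lower and upper bounds \cite[Chapter 11]{sch}, there is an
integral flow whose value on each arc is the floor or the ceiling of the given
one. Let $P_j$ be the set of leaves of the $j$-th tree that it passes through.
\end{proof}

\subsection{Mirror pairs}
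Now let $d=2e$ and $L=A\times\{+,-\}$, where $A=\{0,\dots,e-1\}$. We call the
elements of $A$ \emph{sites}, and write $a^+,a^-$ for the two letters over the
site $a$.

\begin{df}[Core, mirror pair]
A \emph{core} is a set $F\subset A$ together with a function
$\varepsilon:F\to\{+,-\}$. Put $F^\varepsilon=\{a^{\varepsilon(a)}:a\in F\}$. A
\emph{mirror pair} with this core is a pair of sets
$$F^\varepsilon\cup P,\qquad F^{-\varepsilon}\cup P,$$
where the \emph{padding} $P$ is a set of letters over $A\setminus F$. Its
\emph{length} is $|F|+|P|$. We order both sets by the same order on $F$, followed
by the same order on $P$.

A family of cores contained in $Z\subset A$ \emph{separates} $Z$ if any two
letters over distinct sites of $Z$ lie together in one of the sets
$F^{\varepsilon}$ or $F^{-\varepsilon}$.
\end{df}

When the core is empty, the product of the two minors of a mirror pair is a
square. Such pairs contain each letter an even number of times, so in odd degree
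we need the following substitute.

\begin{lem}\label{positive}
Consider mirror pairs of length at most $h$ whose cores are contained in $Z$ and
separate $Z$. Let $v$ be a real matrix whose columns, truncated to their first $h$
coordinates, take at most $|Z|$ values. Then the product of the minors of these
pairs is nonnegative at $v_\sigma$, for every $\sigma$.
\end{lem}

\begin{proof}
The hypothesis also holds for $v_\sigma$, so we may take $\sigma$ to be the
identity. Suppose that the product is non zero. Then letters over distinct sites
of $Z$ have distinct truncated vectors, since they occur together in a minor.
There are at most $|Z|$ such vectors, so $a^+$ and $a^-$ have the same one for
every $a\in Z$. The two minors of each pair are therefore equal.
\end{proof}

\begin{exm}
Let $e=2$ and $Z=A$. Take three cores on $A$, with signs $(+,+)$, $(+,+)$, $(+,-)$,
and no padding. The product is
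$$\Delta_{0^+1^+}^2\,\Delta_{0^-1^-}^2\,\Delta_{0^+1^-}\,\Delta_{0^-1^+}.$$
Let $v_{0^+}=v_{0^-}$ and $v_{1^+}=v_{1^-}$ be the first two basis vectors. By the
lemma the symmetrization is positive at $v$. It is a multiple of the discriminant
of a binary cubic, of weight $(6,6)$ in $S^4(S^3V)$.
\end{exm}

\begin{lem}\label{cores}
Let $Z$ be divided into $s\ge2$ groups, possibly empty, of at most $g$ sites each,
where $g\ge1$. Let $Z'\subset Z$ and $l=1+\lceil\log(2g)\rceil$. Then $Z$ is
separated by a family of at most $s^2l/2$ cores, each contained in the union of two
groups, such that the sites lying in an odd number of cores are exactly those of
$Z'$.
\end{lem}

\begin{proof}
For each pair of groups, let $F$ be their union, and number its sites starting from
$0$. Put $l$ sign functions on $F$: a constant one, and one for each of the
$\lceil\log(2g)\rceil$ binary digits. Two distinct sites of $F$ have equal signs
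for the first function, and opposite signs for one of the others. So these cores
separate $Z$. One more core inside each group corrects the parities. The total is
$\binom s2l+s\le s^2l/2$, as $l\ge2$.
\end{proof}

\section{Weintraub's conjecture in odd degree}

Put $\varphi(0)=0$, and $\varphi(c)=c/\log(2c)$ for integers $c\ge1$. The function
$\varphi$ is non decreasing, $\varphi(1)=1$, and $\varphi(c)/c$ is decreasing.

\begin{thm}\label{main}
Let $\lambda$ be an even partition of $dk$ with at most $d$ parts. Suppose that
\begin{equation}\label{hyp}
\sum_{j=1}^{\lambda_1}\varphi\big(\min(\lambda^*_j,\,d-\lambda^*_j)\big)\ \ge\ 10^5\,d.
\end{equation}
Then $\lambda$ appears in $S^d(S^kV)$, whatever the parity of $k$.
\end{thm}

\begin{cor}\label{uniform}
Let $1\le n<d$ and $s=\min(n,d-n)$. If
$$k\ge10^5\,\frac ns\,\log(2s),$$
then every even partition of $dk$ with at most $n$ parts appears in $S^d(S^kV)$.
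In particular this holds if $d\ge2n$ and $k\ge10^5\log(2n)$, and also if $d>n$ and
$k\ge10^5n$.
\end{cor}

\begin{proof}
Let $1\le c\le n$. If $c\le d/2$, then $\varphi(c)/c\ge\varphi(n)/n\ge\varphi(s)/n$.
If $c>d/2$, then $\varphi(d-c)/c\ge\varphi(s)/n$, because $d-c\ge s$. So the sum in
\eqref{hyp} is at least $dk\varphi(s)/n\ge10^5d$.
\end{proof}

We prove the theorem by filling the columns of $\lambda$ with mirror pairs. Some of
them will carry separating cores, and will contain each letter an odd number of
times in total. All the others will have empty core.

\subsection{Reductions}
By \cite{bci,mm} we may assume that $k$ is odd, so that $d=2e$. The columns of
$\lambda$ come in pairs of equal lengths $c_1,\dots,c_r$, with $\sum_jc_j=ek$. We
look for mirror pairs of these lengths, containing each letter $k$ times in total,
whose product of minors has non zero symmetrization.

By Lemma~\ref{complement} we may replace every $c_j$ by $d-c_j$, and $k$ by the odd
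number $2r-k$. (Lengths equal to $0$ are harmless.) Define the \emph{mass} of a set
of indices $j$ to be the sum of the $\varphi(c_j)$. By \eqref{hyp}, after making
this replacement if necessary, the indices with $c_j\le e$ have mass at least
$50000e$.

For $c\ge2$, the \emph{scale} $t(c)$ is the least power of two which is at least
$8c$. Thus $t(c)\ge16$ and
$$t(c)/16<c\le t(c)/8.$$
We set $t(1)=1$. An index $j$ with $1\le c_j\le e$ is \emph{short} if
$t(c_j)\le e$, and \emph{medium} otherwise. A medium index has $c_j\ge2$ and
$c_j>e/16$. Either the medium indices have mass at least $35000e$, or the short ones
have mass at least $15000e$. In each case we will construct a chain, and mirror
pairs of lengths $c_1,\dots,c_r$, such that
\begin{enumerate}
\item[(a)] each letter lies in exactly $k$ of the $2r$ sets;
\item[(b)] all these sets are admissible.
\end{enumerate}

\subsection{Construction from the medium columns}\label{medium}
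Suppose that the medium indices have mass at least $35000e$. Then $e\ge2$. Since
$\varphi(c_j)\le\varphi(e)$, there are at least $35000\log(2e)$ medium indices.
For $i\le e$, let the blocks of $\pi_i$ be the pairs $\{a^+,a^-\}$. For $i>e$, let
them be the singletons.

\medskip\noindent{\bf The cores.}
Divide $A$ into $64$ groups of at most $g=\lceil e/64\rceil$ sites. We have $2g=2$
if $e\le64$, and $2g<e/16$ otherwise. In both cases $2g\le c_j$ for every medium $j$,
and $1+\lceil\log(2g)\rceil\le\log(2e)$. Lemma~\ref{cores}, with $Z=Z'=A$, gives
$N\le2048\log(2e)$ cores which separate $A$ and cover each site an odd number of
times.

There are at least $17N$ medium indices. Let $J_1$ consist of $N$ of them with the
largest lengths, and let $J_2$ consist of $16N$ others. Assign the cores to the
indices $j\in J_1$, and call them $F_j$. For $j\notin J_1$ put $F_j=\emptyset$.

\medskip\noindent{\bf The paddings.}
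We first define functions $z_j$ on $A$, with $\sum_az_j(a)=c_j$. For $j\in J_1$, let
$z_j=1$ on $F_j$ and $z_j=(c_j-|F_j|)/(e-|F_j|)$ elsewhere. The function
$\delta_j=z_j-c_j/e$ has sum zero. It equals $1-c_j/e$ on $F_j$, and
$-(1-c_j/e)|F_j|/(e-|F_j|)$ elsewhere. If $F_j\neq A$ then $|F_j|\le2(e-|F_j|)$, by
the bounds on $2g$. Hence
$$-2(1-c_j/e)\le\delta_j\le1.$$
For $j\in J_2$, let
$$z_j=\frac{c_j}e-\frac1{16N}\sum_{i\in J_1}\delta_i.$$
This is positive because $c_j>e/16$. It is at most $c_j/e+(1-c_j/e)/8\le1$, because
$c_i\ge c_j$ for $i\in J_1$. For all remaining $j$, let $z_j=c_j/e$. Then
$\sum_jz_j$ is the constant $k$. Moreover $0\le z_j\le1$ if $c_j\le e$, and
$1<z_j\le2$ if $c_j>e$.

Put $x_j(a^\pm)=0$ for $a\in F_j$, and $x_j(a^\pm)=z_j(a)/2$ otherwise. Then
$x_j(L)=c_j-|F_j|$, and
\begin{equation}\label{content}
\#\{j:a\in F_j\}+2\sum_jx_j(a^\pm)=k.
\end{equation}
The first term and $k$ are odd, so $\sum_jx_j$ is integer valued.
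Lemma~\ref{rounding} gives sets $P_j$ of size $c_j-|F_j|$ with no letter over
$F_j$. We take them as paddings.

Property (a) follows from \eqref{content}. If $c_j\le e$, then $P_j$ has at most one
letter over each site, so both sets of the $j$-th pair meet $c_j$ blocks of $\pi_e$.
If $c_j>e$, then $P_j$ meets all $e$ blocks of $\pi_e$. This proves (b).

\subsection{Construction from the short columns}\label{short}
Suppose now that the short indices have mass at least $15000e$. Split the possible
scales $t\le e$ into two classes, according to the parity of $\log t$. For one
class $\cT$, the short indices with scale in $\cT$ have mass at least $7500e$.

If $\cT$ has an element which is at least $8i$, let $\tau_i$ be the least one. In this
case, two letters lie in the same block of $\pi_i$ when their sites are congruent
modulo $\tau_i$. For the other values of $i$, the blocks of $\pi_i$ are the
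singletons. This defines a chain.

\medskip\noindent{\bf Choice of the columns.}
Put $N_1=1$, and $N_t=512(\log t-2)$ for $t\ge16$. A \emph{batch} of scale $t$ is a
set of $N_t$ indices of that scale. Its mass is at most $64t$, since
$N_t\,\varphi(t/8)=64t$ for $t\ge16$.

Go through the scales in $\cT$ in increasing order, forming as many disjoint batches
as possible at each scale. Stop as soon as the scales $t_1\le\dots\le t_p$ of the
batches add up to at least $e$. Their sum always stays below $2e$, so the batches
have total mass at most $128e$. The indices left over at the completed scales have
mass at most $\sum_{t\in\cT}64t\le128e$. Hence the sum does reach $e$, and the
unused short indices of scale at least $t_p$ have mass at least $7000e$.

Let $J_1$ be the union of the batches, and $J_2$ the set of all other short indices.
Put $N=N_{t_p}$. If $t(c)\ge t_p$, then $\log(2c)\ge\max(1,\log t_p-3)\ge N/1024$.
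Therefore
\begin{equation}\label{reserve}
M:=\sum_{j\in J_2}c_j\ \ge\ 7000e\cdot\frac N{1024}\ \ge\ 4eN.
\end{equation}

\medskip\noindent{\bf The pairs indexed by $J_1$.}
To each batch we attach an interval of sites, its \emph{window}. The windows
$Z_1,\dots,Z_{p-1}$ are consecutive intervals of sizes $t_1,\dots,t_{p-1}$, starting
from $0$. The window $Z_p$ consists of the last $t_p$ sites. Each site lies in one or
two windows. Let $Z'_m$ be the part of $Z_m$ not contained in an earlier window.
The sets $Z'_m$ form a partition of $A$.

Consider a batch of scale $t$, with its sets $Z'\subset Z$. If $t=1$, then
$Z'=Z=\{a\}$, and we take the pair $\{a^+\},\{a^-\}$. Both sets are admissible.

If $t\ge16$, divide $Z$ into $s=\min(t,32)$ intervals of $g=t/s$ sites. Then
$2g\le c_j$ for each $j$ in the batch, and $1+\log(2g)\le\log t-2$. So
Lemma~\ref{cores} gives at most $N_t$ cores. After adding empty cores, we have one
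core $F_j$ for each $j$ in the batch. Choose a set $U_j\subset Z$ of $c_j$ sites which
contains two of the intervals whose union contains $F_j$. Take
$(U_j\setminus F_j)\times\{+\}$ as padding. Both sets of the pair then have exactly
one letter over each site of $U_j$.

These sets are admissible. Indeed, let $i\le c_j$. As $8i\le t$, the number $\tau_i$
is defined and at most $t$. If $\tau_i=t$, the $c_j$ sites of $U_j$ are distinct
modulo $\tau_i$. Otherwise $\tau_i\le t/4$, by the definition of $\cT$, and so
$i\le\tau_i/8\le g$. Since $U_j$ contains $g$ consecutive sites, it meets at least
$\min(g,\tau_i)\ge i$ residue classes.

\medskip\noindent{\bf The other pairs.}
Let $\omega(\alpha)$ be the number of sets constructed so far that contain the letter
$\alpha$. It is odd, because each site lies in an odd number of cores and each
padding is used twice. It is at most $4N$, because each site lies in at most two
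windows. The mean of $\omega$ is $\bar\omega=\sum_{j\in J_1}c_j/e$. By
\eqref{reserve}, the function
$$\theta=\frac{e(\bar\omega-\omega)}M$$
on $L$ takes its values in $[-1,1]$. Its sum is zero. Put $x_j=(1+\theta)c_j/d$ for
$j\in J_2$, and $x_j=c_j/d$ for $j\notin J_1\cup J_2$. Then $x_j(L)=c_j$ and
$0\le x_j\le\min(1,2c_j/d)$. Moreover
$$2\sum_{j\notin J_1}x_j=(k-\bar\omega)+\frac{\theta M}e=k-\omega,$$
which is even. Lemma~\ref{rounding} gives sets $P_j$ of size $c_j$, and we take the
pairs $(P_j,P_j)$, with empty core. Property (a) follows from the last formula.

To finish the proof of (b), let $j\notin J_1$ and $i\le c_j$. There is nothing to
check unless $\tau_i$ is defined. In that case $8i\le\tau_i\le e$, so a block $B$ of
$\pi_i$ has at most
$$2\lceil e/\tau_i\rceil\le4e/\tau_i\le d/(4i)$$
letters. Hence $x_j(B)\le c_j/(2i)$, and
$|P_j\cap B|\le\lceil c_j/(2i)\rceil\le c_j/i$, where the last inequality uses
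$c_j/i\ge1$. So $P_j$ meets at least $i$ blocks.

\subsection{The symmetrization is non zero}
In either case, let $Q$ be the product of the $2r$ minors, and let $v$ be given by
Lemma~\ref{generic}. By (b) we have $Q(v)\ne0$. We claim that $Q(v_\sigma)\ge0$ for
every $\sigma$. The pairs with $j\notin J_1$ contribute squares, so only $J_1$
matters.

In the construction of \ref{medium}, the columns of $v$ truncated to their first $e$
coordinates take at most $e$ values. Lemma~\ref{positive} applies with $Z=A$ and
$h=e$.

In the construction of \ref{short} we treat each batch separately. A batch of scale
$1$ contributes a product of two entries of $v$, which is positive. For a batch of
scale $t\ge16$, the number $\tau_i$ divides $t$ for all $i\le t/8$. So the columns of
$v$ truncated to their first $t/8$ coordinates take at most $t$ values.
Lemma~\ref{positive} applies to the window of the batch, with $h=t/8$.

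Thus $\widetilde Q(v)>0$. Together with (a), this proves Theorem~\ref{main}. \qed

\subsection{Optimality}
\begin{prop}\label{sharp}
Let $k$ be odd, let $d$ be even, and let $R$ be the least even integer which is at
least $dk/n$. If $\binom Rk<d$, then some even partition of $dk$ with at most $n$
parts does not appear in $S^d(S^kV)$.
\end{prop}

\begin{proof}
The rectangle $(R^n)$ contains an even partition of $dk$, and this partition violates
\eqref{obstruction}.
\end{proof}

Since $\binom Rk\le2^R$ and $R<dk/n+2$, the proposition applies whenever
$k\le\frac nd(\log d-2)$. So when $d/n$ stays in a compact subset of $(1,\infty)$, the
order $\log n$ in Corollary~\ref{uniform} is the true one. For $d=n+1$ it applies to
all odd $k<n$, with $R=k+1$. So the order $n$ is the true one in that case.

The logarithm in $\varphi$ is needed too. For $k$ odd and $d=2n=4^k$, the rectangle
$((2k)^n)$ does not appear, while the sum in \eqref{hyp} equals $d/2$. Hence
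Theorem~\ref{main} fails, with any constant, for every function $\psi$ in place of
$\varphi$ such that $\psi(c)/\varphi(c)\to\infty$.

One might hope for an exact criterion: that for odd $k$, an even partition $\lambda$
appears whenever $\lambda^*$ is a weight of $\wedge^d(\wedge^kW)$. This is false, as
the following example in the spirit of \cite{fi} shows.

\begin{exm}
Let $W=W_1\oplus W_2\oplus W_3$, with summands of dimension $4$ placed in degrees
$3,1,-4$. The part of $\wedge^3W$ of degree zero is $E_0=W_1\otimes W_2\otimes W_3$.
The part of positive degree is
$E_+=\wedge^3(W_1\oplus W_2)\oplus(\wedge^2W_1\otimes W_3)$, of dimension $80$. So the
part of maximal degree in $\wedge^{84}(\wedge^3W)$ is $\det E_+\otimes\wedge^4E_0$,
where $\det E_+$ has weight $(33^4,21^4,6^4)$. Now $(1^4;1^4;2,2,0,0)$ is a weight of
$\wedge^4E_0$. It is not a highest weight for $\prod_iGL(W_i)$, because the
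multiplicity space of $\wedge^4W_1\otimes\wedge^4W_2$ is $\wedge^4W_3$. Thus
$\lambda^*=(34^4,22^4,8^2,6^2)$ is a weight of $\wedge^{84}(\wedge^3W)$, but the even
partition $\lambda$ does not appear in $S^{84}(S^3V)$.
\end{exm}

\section{A bounded number of parts}

\begin{thm}\label{finite}
Fix $n$. For all but finitely many pairs $(d,k)$ with $d>n$ and $k\ge2$, every even
partition of $dk$ with at most $n$ parts appears in $S^d(S^kV)$.
\end{thm}

Both restrictions are needed. For $k=1$ only $(d)$ appears. If $d=n\ge4$ is even and
$k$ is odd, then $((k+1)^{n/2},(k-1)^{n/2})$ never appears. Indeed its dual is not a
weight of $\wedge^d(\wedge^k\CC^{k+1})$, since only two $k$-subsets of
$\{1,\dots,k+1\}$ contain $1,\dots,k-1$.

By Corollary~\ref{uniform} and the case of even $k$, only finitely many odd values of
$k$ remain. So we fix an odd $k\ge3$. Let $\cM$ be the set of partitions $\lambda$
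with at most $n$ parts for which there is a non zero polynomial $G$ on $S^k\CC^n$
such that
$$G(bf)=b^\lambda G(f)\qquad\text{for all lower triangular }b\in GL_n.$$
These are exactly the partitions with at most $n$ parts that appear in some
$S^d(S^kV)$. Multiplying polynomials shows that $\cM$ is closed under addition. Let
$\cE$ be the set of even partitions with at most $n$ parts and size divisible by $k$.
We must show that $\cE\setminus\cM$ is finite.

\begin{prop}\label{rectangle}
Let $\lambda\in\cE$ and $1\le c\le n$. Then $\lambda+(w^c)\in\cM$ for all large enough
multiples $w$ of $2k$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{finite}]
Suppose that $\cE\setminus\cM$ is infinite. Then it contains a sequence of distinct
partitions along which each difference $\lambda_c-\lambda_{c+1}$, for $1\le c\le n$, is
constant modulo $2k$, and either is constant or tends to infinity. Let $\lambda^0$ be
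its first term. The late terms have the form $\lambda^0+\sum_{c\in I}(w_c^c)$, where
$I$ is fixed and nonempty, and the $w_c$ are arbitrarily large multiples of $2k$.
Apply the proposition to $\lambda^0$ for one $c\in I$, and to the empty partition for
the others. By additivity the late terms lie in $\cM$, a contradiction.
\end{proof}

\subsection{Contraction with a covariant}
Let $p:S^k\CC^n\to S^k\CC^c$ be induced by the projection on the first $c$
coordinates. Let $D$ be the discriminant on $S^k\CC^c$, and $U$ the affine open set
$\{D\ne0\}$. We use two classical facts, for which see \cite{mamo} and the
introduction of \cite{po}; for $c\le2$ they are elementary. First, every point of $U$
has a finite stabilizer in $GL_c$, so all orbits are closed in $U$. Second, for odd
$k\ge3$ the stabilizer of a general form consists of the scalar $k$-th roots of unity,
unless $k=3$ and $c\in\{2,3\}$.

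Let $\xi$ be a linear form in the first $c$ coordinates. Contracting $f\in S^k\CC^n$
with $\xi^{k-2}$ gives a symmetric $n\times n$ matrix $q(f,\xi)$. Explicitly,
$$q(f,\xi)=\sum_i\xi(u_i)^{k-2}\,u_iu_i^{T}\qquad\text{if }f=\sum_iu_i^k.$$
Let $\mu$ be an even partition with at most $n$ parts, whose pairs of columns have
lengths $h_1,\dots,h_r$. Let $\Phi_\mu(f)$ be the product of the leading principal
minors of $q(f,\xi)$ of sizes $h_1,\dots,h_r$. As a polynomial in $\xi$, it is an
element of $S^m\CC^c$, where $m=(k-2)|\mu|/2$. If $b$ is lower triangular, with upper
left $c\times c$ block $\bar b$, then
$$\Phi_\mu(bf)=b^\mu\;\bar b\,\Phi_\mu(f).$$
The map $\Phi_\mu$ is non zero, since $q(f,\xi)$ is positive definite when the $u_i$
form a real basis and all $\xi(u_i)$ are positive.

\begin{lem}\label{extend}
Suppose that $p(f)\in U$ has stabilizer $\Gamma$. Let $y$ be a linear form on
$S^m\CC^c$ and $w_0$ an integer such that $y(\Phi_\mu(f))\neq0$ and
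$y\circ g=\det(g)^{w_0}y$ for all $g\in\Gamma$. Then $\mu+(w^c)\in\cM$ for all large
enough $w$ such that $\det^w=\det^{w_0}$ on $\Gamma$.
\end{lem}

\begin{proof}
Let $\det^w=\det^{w_0}$ on $\Gamma$. The formula $Y(g\,p(f))=\det(g)^w\,y\circ g^{-1}$
defines an equivariant regular map from the orbit of $p(f)$ to
$(S^m\CC^c)^*\otimes\det^w$. The orbit is closed in the affine variety $U$ and $GL_c$
is reductive, so $Y$ extends equivariantly to $U$. For all large $N$,
$$G(f')=D(p(f'))^N\cdot Y(p(f'))\big(\Phi_\mu(f')\big)$$
is then a polynomial in $f'$, and $G(f)\ne0$. Its weight is $\mu+((w+N\delta)^c)$, where
$(\delta^c)$ is the weight of $D$. It remains to apply this to one $w$ in each of the
finitely many relevant classes modulo $\delta$.
\end{proof}

\subsection{Proof of Proposition~\ref{rectangle}}
Suppose first that $(k,c)$ is neither $(3,2)$ nor $(3,3)$. Take $\mu=\lambda$ and $f$
general. Then $\Phi_\lambda(f)\ne0$, and $\Gamma$ consists of the $k$-th roots of
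unity. As $k$ is odd and divides $|\lambda|$, it divides $m$. So $\Gamma$ acts
trivially on $S^m\CC^c$, and Lemma~\ref{extend} applies with $w_0=0$.

Now let $k=3$ and $c\in\{2,3\}$. Let $u_1,\dots,u_c$ be a general real basis of
$\CC^c\subset\CC^n$, and let $z_{il}$ be general real vectors supported on the last
$n-c$ coordinates. Take
$$f=\sum_{i=1}^c\sum_{l=1}^n(u_i+z_{il})^3.$$
Then $p(f)=n\sum_iu_i^3$. Its stabilizer $\Gamma$ is generated by the permutations of
the $u_i$ and their rescalings by cube roots of unity (see \cite[Section 2.1]{bi}). By
the Cauchy--Binet formula, the leading principal minor of size $h$ of $q(f,\xi)$ is a
polynomial in $u_1,\dots,u_c$ with nonnegative coefficients. By genericity, a monomial
of degree $h$ has a positive coefficient if it is squarefree or involves all the $u_i$.

\medskip\noindent{\bf Ternary cubics.}
Let $c=3$ and $\mu=\lambda$, so that $m=3a$ for some integer $a$. Cut the word
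$u_1u_2u_3u_1u_2u_3\cdots$ of length $m$ into pieces of lengths $h_1,\dots,h_r$. This
shows that $(u_1u_2u_3)^a$ has a positive coefficient in $\Phi_\lambda(f)$. Taking this
coefficient is a linear form $y$ as in Lemma~\ref{extend}, with $w_0=4a$. Hence
$\lambda+(w^3)\in\cM$ for some even $w$. The two Aronhold invariants give
$(4^3),(6^3)\in\cM$, so the same holds for all large even $w$.

\medskip\noindent{\bf Binary cubics.}
Let $c=2$. We claim that for each $h\le n$ there is an even $w\ge0$ with
$(2^h)+(w,w)\in\cM$. For $h=1$, the Hessian of a binary cubic gives $(4,2)\in\cM$. For
$h=3$, the partition $(4,4,1)$ appears in $S^3(S^3V)$, as the gradient of the Aronhold
invariant of degree $4$ shows. So $(8,8,2)\in\cM$. Any other $h$ can be written as
$a+a'$, with $a,a'\ge1$ and $a-a'\in\{0,3\}$. Let $y$ be the sum of the coefficients of
$u_1^au_2^{a'}$ and $u_1^{a'}u_2^a$. Lemma~\ref{extend}, with $\mu=(2^h)$ and $w_0=4a$,
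proves the claim.

Adding over the pairs of columns of $\lambda$, we get $\lambda+(w,w)\in\cM$ for some
even $w$. The sizes of this partition and of $\lambda$ are both divisible by $3$, so $6$
divides $w$. Finally the discriminant gives $(6,6)\in\cM$, so every larger multiple of
$6$ works as well. \qed

\end{document}
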